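\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Milnor fibres of reflection arrangements]{On the Hodge structure of the Milnor fibre of a reflection arrangement}
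\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the Milnor fibre of the arrangement of an irreducible unitary reflection group $G$. We determine the action of $G$ and of the monodromy on every Hodge component of every cohomology group of $F$ for all groups of rank at most three, for the types $A_n$ with $n\le 7$ or $n=10$, and for families of unbounded rank, among them $B_\ell$ with $\ell$ prime. For arbitrary $G$ we compute the equivariant spectrum. We also show that the non-cancellation property of the spectrum, observed by Dimca and Lehrer for $A_3$ and $A_4$, fails for $A_5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

Fix a finite irreducible group $G$ generated by unitary reflections of $V=\C^\ell$. Each hyperplane $H$ of its arrangement $\A$ is the kernel of a linear form $\ell_H$, and is fixed pointwise by $e_H$ elements of $G$. Let $m$ be the degree of the invariant $Q=\prod_H\ell_H^{e_H}$, and let $U\subset\PP(V)$ be the complement of the hyperplanes. The group $\Gamma=G\times\mu_m$ acts on the Milnor fibre $F=Q^{-1}(1)$ by $(g,\xi)z=\xi^{-1}gz$, and on $H^*(F,\C)$ by inverse pull-back. Write $\gamma_k$ for the character $\xi\mapsto\xi^k$ of $\mu_m$.

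\begin{definition}
The \emph{Poincar\'e--Deligne polynomial} of $F$ is
$$
PD^\Gamma(F)=\sum_{p,q,j}H^{p,q}(H^j(F,\C))\,u^pv^qt^j=\sum_{k=1}^mP_{k/m}(u,v,t)\otimes\gamma_k .
$$
Thus $P_\al$ has coefficients in the representation ring of $G$, and describes the eigenvalue $e^{2\pi i\al}$. The polynomials $E_\al(u)=P_\al(u,1,-1)$ form the \emph{equivariant spectrum}.
\end{definition}

Dimca and Lehrer \cite{DL} found the $\Gamma$-module $H^*(F,\C)$ in rank two and in type $A_n$ for $n\le4$, and found $PD^\Gamma(F)$ for $A_n$ with $n\le3$. For general $G$ the Euler characteristics $E_\al(1)$ are known \cite{DeL,DL}. More is known for the reduced equation $\prod\ell_H$ if the action of $G$ is ignored. The spectrum is combinatorial \cite{BS,Y}, and the monodromy on $H^1$ is determined in \cite{MPP,D2}. The monodromy in all degrees has been computed for some small groups, including $A_n$ with $n\le7$ \cite{Se}. Recently Ma \cite{Ma} obtained vanishing ranges for symmetric groups, and computed some multiplicities of hook representations. Our main result is the following.

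\begin{thm}\label{main}
The formulae of Theorems \ref{spec}, \ref{top}, \ref{rank3} and \ref{eigen} below give the whole of $PD^\Gamma(F)$ for the following groups.
\begin{enumerate}
\item All $G$ of rank at most three.
\item The type $A_n$ for $n\le7$, and the type $A_{2p}$ whenever $p\ne11$ and $2p+1$ are both prime.
\item The groups $G(r,1,\ell)$, where $\ell$ is an odd prime, $r\ge2$, and $r$ or $r/2$ is an integer with no prime factor $\le\ell$. These include $B_\ell$.
\end{enumerate}
They also give $E_\al$ for every $G$ and every $\al$. They give $P_\al$ for every $G(r,p,\ell)$ when $e^{2\pi i\al}$ has order $>\ell(\ell-1)$, and for $\Sym_n$ when one of $\pm e^{2\pi i\al}$ has prime power order $>\max(n/3,18)$.
\end{thm}

We do not obtain $PD^\Gamma(F)$ for all $G$. The first cases left open are the groups of rank four other than $A_4$ and, among the symmetric groups, $A_8$.

In Section 2 we prove a sum formula for the equivariant spectrum. Section 3 explains how to recover the weights from it, and treats rank two and the imprimitive groups. Section 4 contains the solution in rank three. In Section 5 we reduce the cohomology below the top degree, for certain eigenvalues of the symmetric groups, to the eigenspaces of a sum of transpositions, and we compute these. For $A_{10}$ even the resulting Betti numbers appear to be new. That section also answers, in the negative, the question on non-cancellation raised in \cite[\S5]{DL}.

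We identify a module carrying a Hodge structure with its polynomial $\sum H^{p,q}u^pv^q$, and we identify modules with their characters.

\section{The equivariant spectrum}

\subsection{Local systems and minors}
In this section $\A$ may be any essential central arrangement with positive integer weights $e_H$, and $G$ any finite linear group preserving both. An \emph{edge} is an intersection of hyperplanes; it is \emph{proper} if it is neither $V$ nor $0$. Put $m_X=\sum_{H\supseteq X}e_H$. For edges $X\supsetneq Y$, the \emph{minor} $X/Y$ is the weighted arrangement whose edges are the $W/Y$ with $X\supseteq W\supseteq Y$, of multiplicities $m_W-m_X$. Its projective complement is denoted $U(X/Y)$.

Fix $\al=k/m$ with $1\le k\le m$. Let $L$ be the $G$-equivariant local system of flat sections of $\OO_U(k)$ for the connection $d-\al\,dQ/Q$. Restriction of homogeneous forms to $F$ identifies $H^*(U,L)$ with the $\gamma_k$-component of $H^*(F,\C)$, equivariantly if $Q$ is invariant. We use $H^*(U,L)$ to define $P_\al$ and $E_\al$ in general.

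Call $X$ \emph{resonant} if $\al m_X\in\Z$. If $X\supsetneq Y$ are resonant, the same $\al$ defines a local system $L$ on $U(X/Y)$, and hence a polynomial $E_\al(X/Y;u)$ for the stabiliser of $X$ and $Y$.

Let $\wt Z=\wt Z(V)$ be obtained from $\PP(V)$ by blowing up all proper edges in order of increasing dimension \cite{DP}. Its boundary $D=\sum D_X$ has normal crossings. Two components meet only if their edges are comparable, and $D_X=\wt Z(V/X)\times\wt Z(X)$. For integers $b=(b_X)$ put $\OO_V(k;b)=\OO(k)(-\sum b_XD_X)$. The projection $\wt Z\to\PP(V/X)$ pulls $\OO(1)$ back to $\OO(1)(-\sum_{Y\subseteq X}D_Y)$. Hence, canonically,
\begin{equation}\label{res}
\OO_V(k;b)|_{D_X}=\OO_{V/X}(b_X;b)\boxtimes\OO_X(k-b_X;b-b_X).
\end{equation}
The residue of the connection along $D_X$ is $b_X-\al m_X$. So the Deligne extension corresponds to $b_X=\lceil\al m_X\rceil$, and for this $b$ we have \cite[\S3]{EV}
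\begin{equation}\label{hodge}
\Gr_F^pH^{p+q}(U,L)=H^q\bigl(\wt Z,\Omega^p(\log D)\otimes\OO_V(k;b)\bigr).
\end{equation}
Moreover $L$ extends across the stratum of any chain of resonant edges. By \eqref{res}, its restriction to that stratum is, equivariantly, the exterior product of the local systems of the successive minors.

\subsection{A sum formula}
Fix $g\in G$, and let $\mu_g$ be the M\"obius function of the poset of $g$-stable edges, ordered by reverse inclusion. For $g$-stable edges $X\supsetneq Y$, define polynomials $\phi_j(X,Y)$ in $u$ by
$$
\sum_{j\ge1}\phi_j(X,Y)x^j=\sum_{X\supseteq W\supseteq Y}\mu_g(X,W)\,
\frac{\det(1-uxg\mid (W/Y)^*)}{\det(1-xg\mid (W/Y)^*)}.
$$

\begin{thm}\label{spec}
The value of $(1-u)E_\al(u)$ at $g$ is
\begin{equation}\label{sum}
\sum(-1)^{s-1}\prod_{i=1}^s\phi_{k_i-k_{i-1}}(X_{i-1},X_i).
\end{equation}
The sum is over all chains $V=X_0\supsetneq\dots\supsetneq X_s=0$ of $g$-stable edges, and all integers $0=k_0<\dots<k_s=k$ such that $k_i<\al m_{X_i}$ for $0<i<s$.
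\end{thm}

As in \cite{BS}, we start from \eqref{hodge}. We use exact sequences in place of Riemann--Roch, so as to keep track of $g$. The first step is an instance of the additivity of motivic Chern classes \cite{BSY}.

\begin{proof}
Let $\chi(V;k,b)$ be the trace of $g$ on
$$
(1-u)\sum_{p,q}(-u)^p(-1)^qH^q\bigl(\wt Z,\Omega^p(\log D)\otimes\OO_V(k;b)\bigr).
$$
Suppose that $k\ge1$, that $1\le b_X\le k$, and that $b_Y\ge b_X$ for $Y\subset X$. We show that $\chi(V;k,b)$ is given by \eqref{sum}, with the conditions $k_i<b_{X_i}$. By \eqref{hodge} this suffices.

First let $b\equiv1$. Let $\sigma$ be the blow-up of a smooth variety along a smooth subvariety $C$ transversal to a normal crossing divisor $N$, and put $N'=\sigma^{-1}(N\cup C)$. Then $R\sigma_*(\Omega^p(\log N')(-N'))$ is the kernel of the surjection
$$
\Omega^p(\log N)(-N)\longrightarrow\Omega^p_C(\log N\cap C)(-N\cap C).
$$
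Indeed, this is a local statement, and transversality reduces it to the case where $N$ is empty and $C$ is the origin of a vector space $W$. There the $q$-th cohomology is $\bigoplus_{j\ge1}\Lambda^pW^*\otimes H^q(\PP(W),\OO(j-p))$. It vanishes for $q>0$, and for $q=0$ it consists of the polynomial $p$-forms of positive degree.

Apply this at each stage of the construction of $\wt Z$. The centres are the $\wt Z(X)$, and those moved by $g$ contribute nothing to the trace. Hence
$$
\sum_{X=gX\ne0}\chi(X;k,1)=(1-u)\sum_{p,q}(-u)^p(-1)^q\operatorname{Tr}\bigl(g,H^q(\PP(V),\Omega^p(k))\bigr).
$$
By the Euler sequence, the right side is the trace on $\sum_p(-u)^p\Lambda^pV^*\otimes S^{k-p}V^*$. This is the coefficient of $x^k$ in $\det(1-uxg\mid V^*)/\det(1-xg\mid V^*)$. M\"obius inversion now gives $\chi(V;k,1)=\phi_k(V,0)$.

Next raise the coefficients from $1$ to $b_X$, one unit at a time, taking the $g$-orbits of edges in order of increasing dimension. The divisors in an orbit are disjoint, so only stable edges alter the trace. The step from $j$ to $j+1$ at $X$ subtracts the restriction of our sheaf to $D_X$. The restriction of $\Omega^1(\log D)$ is an extension of the trivial line bundle by the logarithmic cotangent bundle of $D_X$, which produces a factor $1-u$. So \eqref{res} gives
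$$
\chi(V;k,b)=\phi_k(V,0)-\sum_{X}\sum_{j=1}^{b_X-1}\phi_j(V,X)\,\chi(X;k-j,b-j),
$$
where $X$ runs over the proper $g$-stable edges. The pair $(k-j,b-j)$ satisfies our assumptions on $X$, and induction on $\dim V$ completes the proof.
\end{proof}

\begin{ex}\label{a4}
Take type $A_4$, with $g=1$ and $\al=1/10$, so that $k=2$. Put $w=1-u$. Then $\phi_2(V,0)=-6w+11w^2$. The only proper edges with $\al m_X>1$ are the five of type $A_3$, and each contributes $-2w\cdot w$. Hence $E_{1/10}=-5-u$, in agreement with \cite{DL}.
\end{ex}

\section{Relations between monodromy and weight}

We return to reflection groups. A proper edge $X$ is \emph{dense} if the arrangement $V/X$ is irreducible. Let $\overline Z$ be obtained by blowing up only the dense edges \cite{DP}, and let $Z\subset\overline Z$ be the complement of the non-resonant boundary divisors. Then $L$ extends to $Z$. For a set $I$ of resonant dense edges put $Z_I=Z\cap\bigcap_{X\in I}D_X$.

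The monodromy of $L$ about every boundary component of $Z_I$ is non-trivial. The Hodge theory of unitary local systems \cite{Ti} therefore gives the following two facts.
\begin{enumerate}
\item[(H1)] The group $H^j(Z_I,L)=H^j_c(Z_I,L)$ is pure of weight $j$. Hard Lefschetz and the Hodge--Riemann relations hold for any ample class of $\overline Z$.
\item[(H2)] There is an equivariant spectral sequence
$$
E_1^{-s,w}=\bigoplus_{|I|=s}H^{w-2s}(Z_I,L)(-s)\otimes\det\C^I,
$$
with $d_1$ given by Gysin maps and $E_2^{-s,w}=\Gr^W_wH^{w-s}(U,L)$.
\end{enumerate}

Consider the condition
\begin{equation}\label{chain}
\text{two resonant dense edges always intersect in a dense edge or in }0.
\end{equation}
It implies that $Z_I\ne\emptyset$ only if $I$ is a chain. Define a class function by
\begin{equation}\label{psi}
\Psi_\al(u,v)(g)=v^{\ell-1}\sum(u/v-u)^{s-1}\prod_{i=1}^sE_\al(X_{i-1}/X_i;u/v)(g).
\end{equation}
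The sum is over the chains $V=X_0\supsetneq\dots\supsetneq X_s=0$ whose proper members are $g$-stable, resonant and dense. Every factor is given by Theorem \ref{spec}.

\begin{lem}\label{corr}
Assume \eqref{chain}. Put $f_I(u,v)=\sum_j(-1)^jH^j(Z_I,L)$ and $\wt f_I=v^{\dim Z_I}f_I(u/v,1)$. Then at each $g\in G$,
$$
P_\al(u,v,-1)=\Psi_\al+\sum_{I=gI}(-uv)^{|I|}(f_I-\wt f_I).
$$
\end{lem}

\begin{proof}
If $g$ stabilises a chain, it fixes each member. So (H2) gives $P_\al(u,v,-1)=\sum(-uv)^{|I|}f_I$. The open stratum of a chain $J$ is the same in $\overline Z$ as in $\wt Z$. Its spectrum $E_J$ is therefore the product occurring in \eqref{psi}. The Gysin sequences give $f_I(u,1)=\sum_{J\supseteq I}u^{|J\setminus I|}E_J(u)$. Hence
$$
\sum_I(-uv)^{|I|}\wt f_I=v^{\ell-1}\sum_JE_J(u/v)\sum_{I\subseteq J}(-u)^{|I|}(u/v)^{|J\setminus I|}=\Psi_\al.\qedhere
$$
\end{proof}

\begin{thm}\label{top}
If $L$ has trivial monodromy, then $P_\al=E_\al(-uvt)$. In each of the following cases, $P_\al=(-t)^{\ell-1}\Psi_\al(u,v)$.
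\begin{enumerate}
\item Every resonant dense edge has dimension one, and some $H\in\A$ contains none of them.
\item $G=G(r,p,\ell)$ with $r\ge2$, $\ell\ge3$, and $\al s(s-1)\notin\Z$ for $2\le s\le\ell$.
\end{enumerate}
\end{thm}

Case (1) includes every non-trivial $L$ in rank two, and every $\al$ for which no dense edge is resonant.

\begin{proof}
The first assertion holds because $H^j(U,\C)$ has type $(j,j)$. For the second, we check \eqref{chain} and show that each $Z_I$ has cohomology only in degree $\dim Z_I$. Then $f_I=\wt f_I$, and (H2) shows that $H^*(U,L)$ lies in degree $\ell-1$, so Lemma \ref{corr} applies. By (H1), any affine $Z_I$ has the required property.

(1) Condition \eqref{chain} is clear, and the $Z_{\{X\}}=U(V/X)$ are affine and disjoint. By \cite{CDO}, if some hyperplane contains no resonant dense edge then $H^j(U,L)=0$ for $j<\ell-1$. The Gysin sequence gives $H^j(Z,L)=0$ for $j<\ell-1$, and hard Lefschetz gives the same for $j>\ell-1$.

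(2) A dense edge is either a coordinate subspace, or has the form $z_{i_1}=\zeta_2z_{i_2}=\dots=\zeta_sz_{i_s}$ with $\zeta_j\in\mu_r$. The latter have multiplicity $s(s-1)$, so they are not resonant. This gives \eqref{chain}. The blow-up of $\PP(V)$ along all coordinate subspaces embeds in $\prod_{i<j}\PP^1$ by means of the ratios $z_i/z_j$. The open set where no ratio lies in $\mu_r$ is therefore affine. Since $Z$ is obtained from it by removing divisors, $Z$ and all the $Z_I$ are affine.
\end{proof}

\begin{cor}
Theorem \ref{top} gives every $P_\al$ for the groups of Theorem \ref{main}(3).
\end{cor}

\begin{proof}
A coordinate subspace of codimension $s$ has multiplicity $rs^2$. In particular the denominator $d$ of $\al$ divides $r\ell^2$. If $d\le2$ the monodromy of $L$ is trivial. If $d>2$, then case (2) applies unless $d\in\{\ell,2\ell\}$. For these two values the resonant dense edges are those of type $A_{\ell-1}$. None of them lies in $z_1=0$, so case (1) applies.
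\end{proof}

\begin{ex}
For $B_3$, with $g=1$ and $\al=1/6$, Theorem \ref{spec} gives $E_\al=3+4u+u^2$. There are four resonant dense edges, each with $E_\al(V/X)=-1$. Hence $P_\al=(u^2+3v^2+4uv^2)t^2$.
\end{ex}

\section{Groups of rank three}

The groups are $G(r,p,3)$ with $r\ge2$, and $G_{23},\dots,G_{27}$. By Theorem \ref{top} we may assume that $L$ has non-trivial monodromy.

\subsection{The formula}
Let $\Omega_\al$ be the $\gamma_k$-component of the space of holomorphic $1$-forms on a smooth compactification of $F$. We write its elements as rational forms of degree $k$ on $V$, so that a basis exhibits the action of $G$.

Put $w_i=z_i^r$, taking $r=3$ for $G_{25}$ and $G_{26}$. Put $\Delta=\prod_{i<j}(w_i-w_j)$ and
$$
\omega=\Delta^{-2/3}\bigl((w_1-w_3)\,d(w_2-w_3)-(w_2-w_3)\,d(w_1-w_3)\bigr).
$$
Let $\omega'$ be the transform of $\omega$ under $w_i\mapsto1/w_i$. Further put
$$
a=z_1^3+z_2^3+z_3^3,\quad b=z_1z_2z_3,\quad\Theta=b(a^3-27b^3),\quad\eta=a\,db-b\,da.
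$$
For $G(r,p,3)$ we have $Q=b^e\Delta^2$, where $e=r/p$ if $p<r$ and $e=0$ if $p=r$. For $G_{25}$ we have $Q=\Theta^3$, and for $G_{26}$ we have $Q=\Theta^3\Delta^2$.

By \cite{OS}, $G_{26}$ has the same discriminant as $B_3$. That is, it has basic invariants $f_1,f_2,f_3$ such that, up to constants, $f_3=\Delta^2$ and $y^3+f_1y^2+f_2y+f_3$ has discriminant $\Theta^3$. Let $c_2,c_3$ be the classical invariants of the quartic $y(y^3+f_1y^2+f_2y+f_3)$. Its discriminant $c_2^3-27c_3^2$ is then proportional to $\Theta^3\Delta^4$.

\begin{thm}\label{rank3}
Let $\ell=3$ and let $L$ have non-trivial monodromy. Put $W=\Omega_\al u+\Omega_{1-\al}^*v$. Then
$$
P_\al=Wt+\bigl(\Psi_\al+W-(1-u)(1-v)(W+uvT)\bigr)t^2.
$$
Here $T=0$, except for $G_{26}$ with $\al=\frac13,\frac23$. In that case $T$ is the sum of the lines $H^0(U(V/X),L)\otimes(X^*)^{\otimes42\al}$ over the nine edges $X$ of type $G_4$. Table 1 gives bases of all the non-zero spaces $\Omega_\al$.
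\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Group&$\al$&basis of $\Omega_\al$\\
\hline\hline
$G(r,p,3)$&$\frac13,\ \frac56$&$Q^\al\omega$ if $e\al\in\Z$; \ $Q^\al\omega'$ if $e\al+\frac r3\in\Z$\\
\hline
$G_{25}$&$\frac16+\frac j3$ \ $(j=0,1,2)$&$\Theta^j\eta$\\
&$\frac14+\frac j3$ \ $(j=0,1,2)$&$a\Theta^j\eta,\ b\Theta^j\eta$\\
\hline
$G_{26}$&$\frac16$&$\Theta^{-2}\Delta^{-3}(2c_2\,dc_3-3c_3\,dc_2)$\\
&$\frac13$&$Q^{1/3}\omega,\ Q^{1/3}\omega'$\\
&$\frac12$&$\Theta\Delta\eta$\\
\hline
\end{tabular}

\smallskip
Table 1
\end{center}

\begin{proof}[Proof of the formula]
We regard $\A$ as a set of lines in $\PP^2$. Not all the lines are resonant. So a resonant line can occur only for $G(r,p,3)$ with $p<r$ and for $G_{26}$, which have two orbits of lines. In these arrangements two lines of the same orbit meet in a point of multiplicity at least three, and each line meets some line of the other orbit in a double point. Hence \eqref{chain} holds, and $L$ is non-trivial on $Z_{\{H\}}$ for each resonant line $H$.

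For a resonant dense point $X$, the system $L$ is trivial on $Z_{\{X\}}$ exactly when all lines through $X$ are resonant. For $G(r,p,3)$ this requires $2\al\in\Z$. Since $m=3e+6r$, we would then have $e\al\in\Z$, and $L$ would be trivial. For $G_{26}$ it happens exactly in the case stated. Thus $T=\bigoplus_XH^0(Z_{\{X\}},L)$.

The curves contributing to $T$ are disjoint and have self-intersection $-1$. So the Gysin map $T(-1)\to H^2(Z,L)$ is injective, and $H^1(U,L)=H^1(Z,L)=W$. By hard Lefschetz, $H^3(Z,L)=uvW$. In Lemma \ref{corr} the term $I=\emptyset$ is therefore $-(1+uv)W+(u+v)W$. The terms with $|I|=1$ add up to $-uv(1+uv-u-v)T$, and the others vanish. The formula follows.
\end{proof}

\subsection{Determination of $\Omega_\al$}
It remains to verify Table 1. Holomorphic forms are birational invariants, so lines about which $L$ has trivial monodromy may be ignored.

\smallskip
\emph{The groups $G(r,p,3)$.} We have just seen that $2\al\notin\Z$. The diagonal group $\mu_r^3$ acts on $\Omega_\al$; let $\beta$ be an eigenvector. Then $x=Q^{-\al}\beta$ is a holomorphic eigenform on a cyclic cover of the $w$-plane, branched along $w_1w_2w_3\Delta=0$. The possible $x$ are known from the characteristic variety of this arrangement \cite{Su}; here is a direct argument of Castelnuovo--de Franchis type.

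Blow up the four triple points, to obtain the quintic del Pezzo surface. The form $ix\wedge\bar x$ defines on it a non-zero nef class of square zero. Such a class is proportional to the fibre class of one of the five conic bundles. So $x$ vanishes on the fibres and, being closed, is pulled back from the base. In particular it has trivial monodromy about every horizontal line.

Three of the bundles are given by the $w_i/w_j$. They are excluded, since each has a horizontal line $w_i=w_{j'}$ and $2\al\notin\Z$. The other two are $(w_1-w_3)/(w_2-w_3)$ and its transform under $w_i\mapsto1/w_i$. On their bases $x$ has three equal local monodromies, so $x$ is proportional to $\omega$ or $\omega'$.

Up to rational factors, $Q^\al\omega$ and $Q^\al\omega'$ are $\Delta^{2\al-2/3}b^{e\al}$ and $\Delta^{2\al-2/3}b^{e\al+r/3}$. They are thus rational exactly under the conditions in the table.

\smallskip
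\emph{The groups $G_{23},G_{24},G_{25},G_{27}$.} Here $F$ is a disjoint union of copies of the reduced Milnor fibre $F_0$. By \cite[Theorem 1.7]{D2}, the sum of the non-trivial monodromy eigenspaces of $H^1(F_0,\C)$ has dimension six for $G_{25}$, and is zero for the other three groups. For $G_{25}$, the map $(a,b)$ sends $F_0$ dominantly to the genus three curve $\Theta=1$. The holomorphic forms $\eta,a\eta,b\eta$ of this curve and their conjugates account for all six dimensions.

\smallskip
\emph{The group $G_{26}$.} Here $m=54$, and the dense edges have multiplicities $2$, $3$ and $12$. If $6\al\notin\Z$ none is resonant, and $\Omega_\al=0$. For $\al=\frac12$ we may ignore the lines $\Delta=0$, and for $\al=\frac13,\frac23$ the lines $\Theta=0$. These cases thus reduce to $G_{25}$ and $G(3,3,3)$.

For $\al=\frac16$, the listed form is proportional to
$$
Q^{1/6}(c_2^3-27c_3^2)^{-5/6}(2c_2\,dc_3-3c_3\,dc_2).
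$$
It comes from the holomorphic form on the elliptic curve $c_2^3-27c_3^2=1$. By complex conjugation, it remains only to show that $\dim H^1(U,L)\le1$ for $\al=\frac16$.

The regular orbit space of $G$ is that of $B_3$. By \cite{Br}, its fundamental group $B$ is generated by meridians $s_1,s_2,s_3$, with
$$
s_1s_2s_1s_2=s_2s_1s_2s_1,\qquad s_1s_3=s_3s_1,\qquad s_2s_3s_2=s_3s_2s_3 .
$$
We have $H^1(U,L)\cong H^1(B,\C G)$, where $s_1,s_2,s_3$ act as $\lambda$ times reflections of orders $2,3,3$, and $\lambda$ is a primitive sixth root of unity. These operators are unitary, $s_1^2=\lambda^2$, and $s_2^3=s_3^3=-1$.

Since $s_1-1$ is invertible, each class contains a cocycle vanishing on $s_1$. By the second relation this cocycle also vanishes on $s_3$. By the other two, its value $y$ on $s_2$ satisfies
$$
s_2s_1y=-y,\qquad (s_2+s_3^{-1})z=z,\quad\text{where }z=s_3y .
$$
The eigenvalues of $s_2$ and $s_3^{-1}$ have real part at most $\frac12$. Taking the inner product of the last equation with $z$, we find that $(s_i+s_i^{-1})z=z$ for $i=2,3$. Hence $s_2z=s_3z$. So the span of $y$ and $z$ is stable under $s_2$ and $s_3$, and these operators agree on it.

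As $s_1$ commutes with $s_3$, the first equation shows that $s_1=-s_3^{-1}$ on this span. Then $s_3^{-2}=\lambda^2$, so $s_2=s_3=-\lambda^2$ and $s_1=-\lambda$ there. Thus $y$ transforms by a specified linear character of $G$, which occurs once in $\C G$. This completes the proof of Theorem \ref{rank3}. \qed

\section{Application to the symmetric groups}

Let $G=\Sym_n$, and write $P^{(n)},E^{(n)}$ for $P_\al,E_\al$. Here $U=M_{0,n+1}$ and $\overline Z=\overline M_{0,n+1}$, the last marked point being $\infty$. The dense edges $X_S$ correspond to subsets $S$, and have multiplicity $|S|(|S|-1)$. We write $\chi^\nu$ for the irreducible representation attached to a partition $\nu$, and $\nu'$ for the transposed partition. The sign and reflection representations are $\ve$ and $\rho$.

Let $h$ be the order of $-e^{2\pi i\al}$, so that $h$ divides $n(n-1)$. Multiplication by $\prod\ell_H$ shows that $P_{\al+1/2}=\ve P_\al$, with $\al$ read modulo $1$. We may therefore assume $h\not\equiv2\pmod4$. Until \S\ref{end} we assume that \emph{$h\ge3$ is a prime power}. Then $X_S$ is resonant if and only if $|S|\equiv0,1\pmod h$.

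We use the theorem of De Concini, Procesi and Salvetti \cite{DPS}, in the form given in \cite[\S2]{DL}. It states that if $-e^{2\pi i\al}$ has any order $d\ge2$, then $H^*(U,L)^G$ vanishes unless $d$ divides $n$ or $n-1$. In that case it is one-dimensional, and lies in degree $\lfloor n/d\rfloor(d-2)$.

\subsection{A larger symmetry group}

\begin{lem}\label{fib}
If $h\mid n$, the action of $\Sym_n$ on $(M_{0,n+1},L)$ extends to $\Sym_{n+1}$. The resulting polynomial $\wh P^{(n)}$ restricts to $P^{(n)}$, and
$$
P^{(n+1)}=(1+\rho\,uvt)\,\wh P^{(n)}.
$$
\end{lem}

\begin{proof}
Forgetting $\infty$ gives a $\Sym_{n+1}$-equivariant fibration $M_{0,n+2}\to M_{0,n+1}$. The punctures of a fibre correspond to the edges $X_S$ with $|S|=n$, which are resonant. So the local system is trivial on the fibres, and descends equivariantly. By \eqref{res}, applied to one of these edges, what descends is the $\Sym_n$-equivariant system $L$. The first cohomology of a fibre is $\rho(-1)$, and is spanned by restrictions of global logarithmic forms. The formula follows by Leray--Hirsch.
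\end{proof}

In particular Theorem \ref{spec} determines
\begin{equation}\label{hat}
\wh P^{(n)}(u,1,-1)=(1-\rho u)^{-1}E^{(n+1)}(u).
\end{equation}
For $n=h$ no dense edge is resonant. The cohomology then reduces to $R=H^{h-2}(M_{0,h+1},L)$, which is pure. (As a $\Sym_h$-module it is studied in \cite{De}.) So \eqref{hat} determines the polynomials $r_\nu(u,v)$ in $R=\sum_\nu r_\nu\chi^\nu$. This settles $n=h$ and $n=h+1$.

The non-cancellation property of \cite{DL} asserts that no terms cancel in the alternating sums which define the spectrum.

\begin{cor}
The non-cancellation property fails for $A_5$.
\end{cor}

\begin{proof}
Take $\al=9/10$, so that $h=5$. By Example \ref{a4} and complex conjugation, $R$ has Hodge polynomial $5u^3+u^2v$. So $P^{(6)}$ has the value $(5u^3+u^2v)(1+5uvt)t^3$ at $g=1$. Both $\Gr^3_FH^3$ and $\Gr^3_FH^4$ have dimension $5$, and the corresponding spectral multiplicity is zero.
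\end{proof}

\begin{lem}\label{rows}
The module $R$ contains the trivial representation once, and its other summands satisfy $\nu_1\le h-3$. Exactly one summand satisfies $\nu'_1\ge h-2$. It is $\ve$ if $h$ is even, and has $\nu'=(h-2,3)$ or $(h-2,1^3)$ if $h$ is odd.
\end{lem}

\begin{proof}
The group $\Sym_{h-2}$ acts freely on $M_{0,h+1}$, whose Euler characteristic is $\pm(h-2)!$. So $R$ restricts to its regular representation. Hence exactly one summand has $\nu_1\ge h-2$, and for it the skew shape $\nu/(h-2)$ has a single standard tableau. This leaves $(h+1)$, $(h-2,3)$ and $(h-2,1^3)$. The same holds for $\ve R$. By \cite{DPS}, applied to $\al$ and $\al+\frac12$, the module $R$ has a non-zero $\Sym_h$-invariant, and $\ve R$ has one exactly when $h$ is even.
\end{proof}

For $h=3,4,5$ it follows that $R$ is respectively $1$, $1+\ve$ and $1+\chi^{(2^3)}$.

\subsection{Reduction of the case $n=2h$}
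Adjoin a symbol $*$ to $\{1,\dots,2h+1\}$, and put
$$
\CB=\Ind_{\Sym_{h+1}\wr\Sym_2}^{\Sym_{2h+2}}(R\otimes R)=\bigoplus_SR_{S\cup*}\otimes R_Y .
$$
Here $\Sym_2$ acts by the flip, $S$ runs over the $h$-subsets of $\{1,\dots,2h+1\}$, and $Y$ is the complement of $S$. Let $A$ act on the summand $S$ by $\sum_{y\in Y}(y\,*)$. It commutes with $\Sym_{2h+1}$, and we put $\CB_a=\Ker(A-a)$. Let $\CE$ be the $\Sym_{2h+1}$-module induced from the $\Sym_h\wr\Sym_2$-module $R\otimes R$, on which $\Sym_2$ now acts by minus the flip.

The Kneser graph has the sets $S$ as its vertices, and joins disjoint sets. On the part of $\CB$ coming from the trivial summand of $R$, the operator $A$ is the adjacency operator of this graph. As is well known \cite{Lo}, it has eigenvalue
\begin{equation}\label{kneser}
(-1)^i(h+1-i)\quad\text{on }\chi^{(2h+1-i,i)},\qquad0\le i\le h.
\end{equation}

\begin{prop}\label{twoh}
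For every prime power $h\ge3$,
$$
\wh P^{(2h)}=\CB_{h+1}t^{2h-4}+uv\,\CB_{h-1}t^{2h-3}+\bigl(u^2v^2(\CE-\CB+\CB_{h+1})+C\bigr)t^{2h-2},
$$
where $C(u,v)$ is the unique homogeneous polynomial of degree $2h-2$ for which \eqref{hat} holds.
\end{prop}

\begin{proof}
We restrict to the boundary, in the manner of Arbarello and Cornalba \cite{AC}. The resonant divisors of $\overline M_{0,2h+1}$ correspond to the partitions $S\sqcup Y$ above. Write $Z_S$ for their intersections with $Z$. Then $Z_S$ is a $\PP^1$-bundle over $M_{0,S\cup*}\times M_{0,Y}$, the fibre recording the position of the node on the second component. It meets $Z_{S'}$ exactly when $S'=Y\setminus y$ for some $y$, and the intersection is the section given by $y$. There are no triple intersections.

Take $y$ as the point $\infty$, and apply \eqref{res} to the chain $X_S\supset X_S\cap X_{S'}$. This shows that $L$ restricts to the section as $L\boxtimes L$, equivariantly for $\Sym(S)\times\Sym(S')$. Hence $L|_{Z_S}$ is the pull-back of $L\boxtimes L$. The isomorphism is equivariant for $\Sym(S)\times\Sym(Y)$, since a linear character of this group is trivial if it is trivial on the smaller one. So $\bigoplus_SH^j(Z_S,L)$ is $\CB$ for $j=2h-4$, is $\CB(-1)$ for $j=2h-2$, and vanishes otherwise.

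In degree $2h-4$, restriction to $Z_S\cap Z_{S'}$ is bijective from both sides. The induced identification of the two bases is the relabelling $(y\,*)$. So the resulting transport from the summand $S$ to the summand $S'$ is $c\cdot(y\,*)$ for a scalar $c$. As $\Sym_{2h+1}$ is transitive on the oriented edges of the Kneser graph, $c$ is independent of the edge, and $c^2=1$.

Since $U$ is affine, $H^j_c(U,L)=0$ for $j<2h-2$. Thus $H^j(Z,L)\to H^j(\bigcup Z_S,L)$ is bijective for $j\le2h-4$ and injective for $j=2h-3$. By Mayer--Vietoris the target vanishes for $j<2h-4$, and has weight $2h-4$ for $j=2h-3$. So $H^j(Z,L)=0$ in these degrees, by (H1).

For $j=2h-4$ the target consists of the families compatible with all the transports. The graph is regular of valency $h+1$ and the transports are unitary, so this space is $\Ker(cA-h-1)$. By (H2) it equals $H^{2h-4}(U,L)$, and by \cite{DPS} it contains a non-zero $\Sym_{2h}$-invariant. By Lemma \ref{rows} such an invariant lies in the part to which \eqref{kneser} applies. Since $-(h+1)$ does not occur in \eqref{kneser}, we have $c=1$.

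By (H2), $H^{2h-3}(U,L)$ is the kernel of the Gysin map $\CB(-1)\to H^{2h-2}(Z,L)$. The normal bundle of $Z_S$ has degree $2-|Y|=1-h$ on a fibre. So the Gysin map followed by restriction to the $Z_S$ is $A-(h-1)$, and its kernel lies in $\CB_{h-1}(-1)$.

Conversely, let $x$ be the Gysin image of an element of $\CB_{h-1}(-1)$ of pure Hodge type. Then $x$ restricts to zero on every $Z_S$. An ample class of $\overline M_{0,2h+1}$ is a combination of boundary divisors, so $x$ is primitive. Also $\int x\wedge\bar x=0$, by the projection formula. The Hodge--Riemann relations give $x=0$.

Finally, (H2) shows that $H^{2h-2}(U,L)$ has weights $2h-2$ and $2h$. The row of weight $2h$ is $\CE(-2)\to\CB(-2)\to H^{2h}(Z,L)$, and its last term is $\CB_{h+1}(-2)$ by hard Lefschetz. The row is exact except on the left, because $U$ is affine. This gives the stated term of weight $2h$, and $C$ is the remaining, pure, part.
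\end{proof}

\subsection{The eigenspaces of $A$}
Write $\nu+(h)$ for the partition obtained by adding $h$ to $\nu_1$. Put
$$
K=r_{(h+1)}^2\,\chi^{(2h-1,2)}+r_{(h+1)}\sum_{\nu_1=h-3}r_\nu\,\chi^{\nu+(h)} .
$$
Let $K'$ be the expression obtained by transposing the partition in every $r$ and every $\chi$. It vanishes for odd $h$.

\begin{thm}\label{eigen}
Let $h\le5$ or $h\ge19$. Then $\CB_{h+1}=r_{(h+1)}^2+r_{(1^{h+1})}^2\ve$, and
$$
\CB_{h-1}=\begin{cases}
K+K'&\text{if }h=3\text{ or }h\ge19,\\
K+K'-r_{(5)}r_{(1^5)}\chi^{(5,1^4)}&\text{if }h=4,\\
K+r_{(2^3)}^2\bigl(\chi^{(3,2^4)}+\chi^{(3^3,1^2)}\bigr)&\text{if }h=5.
\end{cases}
$$
With Proposition \ref{twoh} and Lemma \ref{fib}, this gives $P^{(2h)}$ and $P^{(2h+1)}$.
\end{thm}

\begin{proof}
Decompose $R$ into irreducible summands, each of one Hodge type. For two summands put $\CC_{\mu\nu}=\Ind_{\Sym_{h+1}\times\Sym_{h+1}}^{\Sym_{2h+2}}(\chi^\mu\boxtimes\chi^\nu)$. Then $\CB$ is the sum of the $\CC_{\mu\nu}$ over unordered pairs of distinct summands, and of the flip-invariant parts of the $\CC_{\mu\mu}$.

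Write $\CC_{\mu\nu}=\CC'\oplus\CC''$, according as $*$ lies in the first or the second block. The self-adjoint operator $A$ interchanges these two spaces. So for $a>0$ its $a$-eigenspace is isomorphic to the $a^2$-eigenspace of $A^2$ on $\CC'$. Transposing both $\mu$ and $\nu$ tensors this eigenspace with $\ve$.

On the summand $S$ of $\CC'$ we have
$$
A^2=\sum_{y\in Y}\sum_{i\in S\cup y}(i\,*)(y\,*)=h+1+\sum_{i\in S}\sum_{y\in Y}(i\,y)(i\,*).
$$
Form the direct sum of one copy of the summand $S$ for each pair $(S,i)$ with $i\in S$. Let $\iota$ be the diagonal embedding of $\CC'$ in it, so that $\iota^*\iota=h$. Let $\tau$ act within the copy $(S,i)$ by $(i\,*)$; it is a unitary involution. Let $J$ act on that copy by $\sum_{y\in Y}(i\,y)$, where the term $(i\,y)$ moves the mark from $i$ to $y$. Then
\begin{equation}\label{square}
A^2=h+1+\iota^*J\tau\iota .
\end{equation}
Both $J$ and $\iota^*\tau\iota$ are Jucys--Murphy operators. The eigenvalues of $J$ are the contents of the addable boxes of $\nu$, and lie in $[-\nu'_1,\nu_1]$. Those of $\iota^*\tau\iota$ are the contents of the removable boxes of $\mu$. By Lemma \ref{rows}, the following cases are exhaustive.

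\smallskip
(i) \emph{$\mu=\nu$ is one-dimensional.} For the trivial summand, \eqref{kneser} gives $1$ in $\CB_{h+1}$ and $\chi^{(2h-1,2)}$ in $\CB_{h-1}$. For $\ve$, the number $h$ is even. Tensoring with $\ve$ then changes the sign of both $A$ and the flip, so we obtain the same answer tensored with $\ve$.

\smallskip
(ii) \emph{$\mu$ is one-dimensional and $\nu\ne\mu$.} Transposing if necessary, take $\mu$ trivial. Then $\nu_1\le h-3$ and $\tau=1$. By Pieri's rule $\CC'=\bigoplus\chi^\lambda$, where $\lambda/\nu$ runs over the horizontal strips of size $h$. On $\chi^\lambda$, the operator $\sum_{i,y}(i\,y)$ is the sum of the contents of $\lambda/\nu$, minus $\binom h2$. This is at most $h\nu_1$, with equality only for $\lambda=\nu+(h)$.

Now $h+1+h(h-3)=(h-1)^2$. So $\|A\|\le h-1$, and the eigenvalue $h-1$ occurs exactly when $\nu_1=h-3$, with eigenspace $\chi^{\nu+(h)}$. Together with (i) this accounts for $K+K'$, except that for $h=4$ the pair $\{1,\ve\}$ has been counted twice.

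\smallskip
(iii) \emph{$h\ge19$, neither summand is one-dimensional, and $\nu_1,\nu'_1\le h-3$.} Since $\nu_1+\nu_1'\le h+2$, we may transpose so that $\nu'_1<h-3$. For a unit vector $f\in\CC'$ we have $\langle\tau\iota f,J\iota f\rangle\le h(h-3)$. Equality would force $J\iota f=(h-3)\iota f$ and $\tau\iota f=\iota f$. Then $\mu$ would have a removable box of content $h$, and would be trivial. So $\|A\|<h-1$ by \eqref{square}.

\smallskip
(iv) \emph{$h\ge19$ and, after transposing, $\mu=\nu$ is $(h-2,3)$ or $(h-2,1^3)$.} Put $\kappa=(h-6)/2$. Then $\|J-\kappa\|\le(h+2)/2$ and $\iota^*\tau\iota\le h-3$. Hence
$$
\langle\tau\iota f,J\iota f\rangle\le\tfrac12h(h+2)+\kappa(h-3)=h(h-3)+9-\tfrac12h<h(h-3),
$$
and again $\|A\|<h-1$.

\smallskip
(v) \emph{$h=5$ and $\mu=\nu=(2^3)$.} The only removable box of $\mu$ has content $-1$. So $A=1+\sum_{i=1}^{11}(i\,*)$. The flip-invariant part of $\CC_{\mu\mu}$ corresponds to the symmetric square of the Schur function $s_{(2^3)}$. Its constituents \cite{CL}, each occurring once, are
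$$
(4^3),\ (4^2,2^2),\ (4,3^2,1^2),\ (4,2^4),\ (3^2,2^2,1^2),\ (2^6).
$$
Their removable boxes have content at most $3$. Removing those of content $3$ gives $(3^3,1^2)$ and $(3,2^4)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{end}
If $h=1$ the monodromy of $L$ is trivial. If $h\ge3$ is a prime power and $n<3h$, then $n\in\{h,h+1,2h,2h+1\}$. This gives the last assertion of the theorem for $\Sym_n$.

It also covers all prime powers $h$ when $n\le8$, and when $n=2p+1$ is as in Theorem \ref{main}(2). The other values of $h$ for these $n$ are $12$, $20$, $15$, $21$ for $n=4,5,6,7$ respectively, $28$ and $56$ for $n=8$, and $p(2p+1)$ for $n=2p+1$ with $p$ odd. None of them divides $s(s-1)$ with $2\le s<n$, so Theorem \ref{top}(1) applies. The remaining assertions were proved in Sections 2--4. \qed

\begin{ex}
For $\al=5/6$ we have $h=3$ and $R=u$, and
$$
\wh P^{(6)}=u^2t^2+\chi^{(5,2)}u^3vt^3+\bigl((\chi^{(5,1^2)}+\chi^{(3^2,1)})u^4v^2+\ve v^4\bigr)t^4 .
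$$
In particular the cubic eigenspaces of $H^2$ for $A_5$, whose Hodge structure is left open at the end of \cite{DL}, have types $(2,0)$ and $(0,2)$. For $\al=3/4$ we have $h=4$ and $R=u^2+\ve v^2$, and
$$
\begin{aligned}
\wh P^{(8)}={}&(u^4+\ve v^4)\bigl(t^4+\chi^{(7,2)}uvt^5+(\chi^{(7,1^2)}+\chi^{(5,3,1)})u^2v^2t^6\bigr)\\
&+\chi^{(5,1^4)}u^3v^3t^5+(\chi^{(5,2,1^2)}+\chi^{(4,2,1^3)})u^4v^4t^6+\chi^{(3^3)}(u^6+v^6)t^6 .
\end{aligned}
$$
In these two cases $C$ can be seen directly. Since $\chi(U)=(n-2)!$, it has dimension $1$ and $84$ respectively. Contract the volume form of $V$ with the Euler field, and multiply by a homogeneous polynomial $f$ of degree $\al m-\ell$. The result is holomorphic on a compactification of $F$ if $\operatorname{ord}_Xf+\operatorname{codim}X>\al m_X$ for all dense $X$. This holds for $f=1$ when $n=6$, $\al=1/6$, and for the Specht polynomials of shape $(3^2,2)$ when $n=8$, $\al=1/4$. These forms and their conjugates, together with $P_{\al+1/2}=\ve P_\al$, account for all of $C$. The numbers of hook constituents agree with the machine computations in \cite{Ma}.
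\end{ex}

\begin{ex}
For $h=5$ we obtain $\dim\CB_4=44+385+330+660=1419$. So for $A_{10}$ each eigenvalue of order $5$ or $10$ has multiplicities
$$
1,\quad1429,\quad55928,\quad417380
$$
in $H^6(F),\dots,H^9(F)$, and does not occur in lower degrees. All other eigenvalues different from $\pm1$ occur only in $H^9(F)$, with multiplicity $9!$.
\end{ex}

\end{document}
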